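\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bu}{\mathbf u}
\newcommand{\tO}{\tilde\Omega}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Instability of periodic shock trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodic trains of planar shocks in a forced, possibly rotating, two-dimensional barotropic gas with convex pressure law. We prove that every train with one shock and one nondegenerate sonic point per period is spectrally and nonlinearly unstable, although each of its shocks is uniformly stable. This establishes the ``wiggle instability'' of galactic spiral shocks in the model of Sormani et al., and proves for such trains their conjecture that periodicity alone destabilizes shocks. The proof is a high-frequency expansion of a periodic Evans--Lopatinsky determinant of the kind introduced for roll waves by Johnson, Noble, Rodrigues, Yang and Zumbrun. It yields an explicit instability index, which depends only on the shock and always exceeds one.
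\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns periodic trains of shocks for the forced, rotating Euler equations
\begin{equation}\label{euler}
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho\bu)&=0,\\
\partial_t(\rho\bu)+\operatorname{div}(\rho\bu\otimes\bu)+\nabla p(\rho)&=\rho\,(G-f\bu^\perp)
\end{aligned}
\end{equation}
in the $(x,y)$ plane. Here $\rho$ is the density, $\bu=(u,v)$ the velocity, $\bu^\perp=(-v,u)$, and $f\in\R$ the Coriolis parameter. In the body force $G=(G_1(x),G_2)$, the function $G_1$ is smooth and $L$-periodic and $G_2$ is constant. The pressure is smooth, with $p'>0$ and $p''\ge0$, and $c=\sqrt{p'}$ is the sound speed.

With $p=c^2\rho$ and a sinusoidal potential, \eqref{euler} is the model used in \cite{S} for interstellar gas streaming through the arms of a spiral galaxy. With $p$ quadratic, it describes rotating shallow water over a tilted, corrugated bottom.

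Our interest is in steady flows in which the gas is shocked once per period and then accelerates back through a sonic point. Such flows were computed by Roberts \cite{R} and by Shu, Milione and Roberts \cite{SMR}, and they underlie the classical picture of star formation along spiral arms.

Their stability has been debated for a long time. Each shock taken alone is uniformly stable in the sense of Majda \cite{Ma}, and early computations found the flow stable \cite{DB}. The simulations of Wada and Koda \cite{WK} then showed the fronts developing corrugations. This \emph{wiggle instability} is now a candidate explanation for the ``feathers'' observed on spiral arms \cite{MSSK}. It has been attributed to a Kelvin--Helmholtz mechanism \cite{WK}, to numerical error \cite{HK}, and to the accumulation of potential vorticity over successive shock crossings.

The last explanation is due to Kim, Kim and Kim \cite{KKK}, who derived the vorticity jump and computed growing modes numerically. Sormani, Sobacchi, Shore, Tre\ss{} and Klessen \cite{S} solved the eigenvalue problem for \eqref{euler} numerically and always found instability under periodic boundary conditions. They conjectured that \emph{instability is a general property of periodic shocks, regardless of shear and also outside the galactic context}.

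However, (i) the evidence is numerical, and concerns isothermal gas and particular potentials; (ii) the proposed mechanism requires a net gain of vorticity at each crossing, which is not automatic, since a steady vorticity wave is weakened by every shock; and (iii) to our knowledge, no such flow has been proved unstable. Our goal is {\it to prove the conjecture for all trains with one shock and one nondegenerate sonic point per period}, with no restriction on the force, the rotation, or the shock strength.

\subsection{Roll waves, vorticity, and the Evans--Lopatinsky determinant}

\begin{definition}
A \emph{shock train} is an $L$-periodic steady weak solution $W=(R,U,V)(x)$ of \eqref{euler}, smooth on $[0,L]$ with $R,U>0$, such that
\[
d:=c(R)^2-U^2
\]
is positive at $0^+$, negative at $L^-$, and has exactly one zero $x_s\in(0,L)$, which is simple.
\end{definition}

The sign conditions say that the discontinuities at $L\Z$ are Lax shocks. Subscripts $+$ and $-$ denote values at $0^+$ and $L^-$. We set
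\[
r=\frac{R_+}{R_-},\qquad \tau=\int_0^L\frac{dx}{U},\qquad \vartheta=\int_0^L\frac{V}{U}\,dx .
\]
Thus $\tau$ is the time a particle takes to go from one shock to the next. The component $V$ is continuous across the shock. After a Galilean shift in $y$, which adds a constant to $G_1$, we may and do assume $V_\pm=0$.

A shock train has the same geometry as a roll wave of the Saint Venant equations. For roll waves, Johnson, Noble, Rodrigues, Yang and Zumbrun \cite{JNRYZ}, building on Noble \cite{N}, encoded the spectrum in a \emph{periodic Evans--Lopatinsky determinant}. One keeps only those solutions of the eigenvalue ODE that are regular at the sonic point, and compares their Floquet jumps with the vector produced by displacing the shock. At high frequency this determinant reduces to an exponential binomial, whose roots are unstable when an index exceeds one. For one-dimensional perturbations of roll waves, they found numerically that the index is always below one. Transverse perturbations of roll waves were later studied numerically in \cite{YZ}.

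We follow the same plan. In Section~\ref{s:frame} we construct the determinant $\Delta(\lambda,k,\xi)$ for perturbations proportional to $e^{\lambda t+iky}$ with Floquet exponent $\xi$. Its roots with $\Re\lambda>0$ are the \emph{unstable eigenvalues}.

Heuristically, take $k$ large and $\lambda\approx ik\omega$ with $\omega^2<d_+$. Sound is then evanescent behind the shock, so only vorticity reaches the next one. It is multiplied there by a transmission coefficient $T(\omega)$, and one expects $|e^{\lambda\tau}|=|T(\omega)|$. The difficulty is that sound does propagate farther downstream, beyond an arbitrary set of turning points and through the sonic point. We control it by one symmetrizer estimate, built from the flux of wave action. This avoids turning-point asymptotics such as those needed for detonations in \cite{LWZ}.

\subsection{Main results}

\subsubsection*{The instability index}
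For real $\omega$ with $\omega^2<d_+$, let $\sigma=\sqrt{d_+-\omega^2}$ and
\begin{equation}\label{T}
\begin{gathered}
A=\frac{(r-1)^2U_+^2}{\omega^2+r^2U_+^2},\qquad N=d_+(rU_+^2-\omega^2),\qquad
D=2U_+\omega\,(U_+\omega-ic_+\sigma)-N,\\
T(\omega)=1+\frac{AN}{D},\qquad \mathbf I=\sup_{\omega^2<d_+}|T(\omega)| .
\end{gathered}
\end{equation}
Here $D$ is the Lopatinsky determinant of the single shock. The function $T$ is a barotropic version of the transmission coefficients of Ribner \cite{Ri} and of McKenzie and Westphal \cite{MW}. Note that $T(0)=(2r-1)/r^2<1$.

\begin{proposition}\label{p:index}
For every shock train, $D$ does not vanish, and $|T(\omega)|>1$ on the nonempty range
\begin{equation}\label{window}
\frac{d_+\,rU_+^2}{c_+^2+U_+^2}\le\omega^2<\min\{d_+,\,rU_+^2\}.
\end{equation}
Hence $\mathbf I>1$. For an isothermal gas with upstream Mach number $M=U_-/c$,
\[
\mathbf I=\frac{M^2(2M^2-1)}{M^4+M^2-1}.
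\]
\end{proposition}

\subsubsection*{Spectral instability}
Let $\mathcal W=\{\omega\in\R:\ \omega^2<d_+,\ \omega\ne-V(x_s)\}$.

\begin{theorem}\label{t:spec}
Let $W$ be a shock train, and let $\mathcal K\subset\mathcal W$ be a compact interval on which $|T|>1$. Fix $\mu_0,\mu_1$ with $0<\mu_0<\tau^{-1}\ln|T|<\mu_1$ on $\mathcal K$. For all large $k$, uniformly in $\xi\in\R$, the roots of $\Delta(\cdot,k,\xi)$ in
\[
\mathcal B_k=\{\mu+ik\omega:\ \mu_0\le\mu\le\mu_1,\ \omega\in\mathcal K\}
\]
are simple, are $k\tau|\mathcal K|/2\pi+O(1)$ in number, and satisfy
\[
\Re\lambda=\tau^{-1}\ln|T(\Im\lambda/k)|+O(k^{-1/2}).
\]
In particular, every shock train is spectrally unstable. Given $\eps>0$, for every large $k$ and every $\xi$ there is an unstable eigenvalue with $\Re\lambda>\tau^{-1}\ln\mathbf I-\eps$.
\end{theorem}

These modes owe their existence to periodicity.

\begin{corollary}\label{c:inflow}
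If the Floquet condition is replaced by the condition that the gas entering the shock is unperturbed, then $\mathcal B_k$ contains no eigenvalue for large $k$.
\end{corollary}

\subsubsection*{Nonlinear instability}
Fix any $Y>0$ and pose \eqref{euler} on $(\R/L\Z)\times\mathbb T$, where $\mathbb T=\R/Y\Z$. We describe a flow with a shock at $x=h(t,y)$ by $z=(w,h)$, where $(\rho,u,v)(t,x+h,y)=W(x)+w(t,x,y)$ for $0<x<L$.

\begin{theorem}\label{t:nonlin}
Let $W$ be a shock train and $s\ge3$ an integer. Let $\lambda$ be an unstable eigenvalue with $\xi=0$ and $0\ne k\in(2\pi/Y)\Z$, as provided by Theorem~\ref{t:spec}, and let $z_1$ be the real part of its normal mode. Then \eqref{euler} has a solution with a single Lax shock, defined for $t\le t_0$, such that
\[
\|z(t)-z_1(t)\|_{H^{s-1}}=O\big(e^{\frac32t\Re\lambda}\big)\qquad\text{as }t\to-\infty .
\]
Consequently, for some $\eps>0$, there are data arbitrarily close to $W$ in $H^{s-1}$ whose solutions reach $L^2$ distance $\eps$ from all $y$-independent states.
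\end{theorem}

\subsection{Discussion and open problems}
The limiting growth rate involves only the shock and the crossing time. It is positive even when $f=0$ and $V\equiv0$, so the instability is not of Kelvin--Helmholtz type. For isothermal gas, $\mathbf I$ is $28/19$ at $M=2$ and tends to $2$ as $M\to\infty$. There is no short-wave cutoff, which suggests why simulations of the instability are sensitive to the grid.

Our results have some limits. The number $\tau^{-1}\ln\mathbf I$ is a lower bound for the maximal growth rate, since we do not examine $\omega^2\ge d_+$ or bounded $k$. We do not treat several shocks per period, whose ranges \eqref{window} may be Doppler shifted apart. Nor do we include self-gravity, magnetic fields, or the background shear of differential rotation, which destroys the periodicity of $V$. It would be interesting to know which of these effects can restore stability.

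\section{Shock trains}\label{s:trains}

The steady equations on $(0,L)$ read
\begin{equation}\label{profile}
RU=m,\qquad (mU+p(R))'=R\,(G_1+fV),\qquad Z:=V'+f=QR,
\end{equation}
with constants $m>0$ and $Q=G_2/m$. The last equation says that the potential vorticity $Z/R$ of the train is uniform. Writing $[g]=g_+-g_-$, the Rankine--Hugoniot conditions are $[mU+p]=[V]=0$. Note also that $U_-=rU_+$.

\begin{lemma}\label{l:majda}
Every shock train satisfies $r>1$ and
\begin{equation}\label{majda}
(r-1)U_+^2<c_+^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $R\mapsto m^2/R+p(R)$ is strictly convex, takes the same value at $R_\pm$, and has derivative $d_\pm$ there. Hence $R_+>R_-$. By convexity of $p$,
\[
R_+(r-1)U_+^2=[p]\le c_+^2[R]<c_+^2R_+ .\qedhere
\]
\end{proof}

Inequality \eqref{majda} is Majda's condition for uniform stability of a barotropic shock \cite{Ma}. Convexity of $p$ is used only through this lemma.

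Trains of every strength exist. For instance, take $p=\rho$ and $f=G_2=V=0$. Let $U>0$ be constant near $0$ and near $L$, with $U_+=1/U_-<1$, and let it cross the value $1$ once, transversally. Then \eqref{profile} holds with the smooth periodic force $G_1=(U-1/U)U'$.

\section{Spectral stability framework}\label{s:frame}

\subsection{The linearized equations}
Let $(\varrho,a,b)(x)\,e^{\lambda t+iky}$ be a perturbation of $(\rho,u,v)$, and put
\[
\Lambda=\lambda+ikV,\qquad j=U\varrho+Ra,\qquad \theta=Ua+c^2\varrho/R .
\]
The last two relations are inverted by
\begin{equation}\label{invert}
d\,\varrho=R\theta-Uj,\qquad d\,a=c^2j/R-U\theta .
\end{equation}
Linearizing the equations for $\rho$, $u$ and $v$ gives, on $(0,L)$,
\begin{equation}\label{lin}
j'+\Lambda\varrho+ikRb=0,\qquad
\theta'+\Lambda a-fb=0,\qquad
Ub'+\Lambda b+Za+ikc^2\varrho/R=0 .
\end{equation}
Define the perturbed potential vorticity $q$ by
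\begin{equation}\label{q}
b'-ika-Q\varrho=Rq .
\end{equation}
The third equation of \eqref{lin} then becomes algebraic:
\begin{equation}\label{alg}
\Lambda b+ik\theta+Qj+mq=0 .
\end{equation}
Differentiating \eqref{alg}, and using \eqref{lin}, \eqref{q} and $V'+f=QR$, we obtain
\begin{equation}\label{transport}
Uq'+\Lambda q=0 .
\end{equation}

On a front $x=h(t,y)$, with $u_n=u-h_t-vh_y$, the jump conditions are
\[
[\rho u_n]=[\rho uu_n+p]=[\rho vu_n-ph_y]=0 .
\]
We linearize them at $h=\eta e^{\lambda t+iky}$, using \eqref{profile}, $V_\pm=0$ and $[p]=-m[U]$. For a perturbation that is multiplied by $e^{i\xi L}$ from each cell to the next, the result is
\begin{equation}\label{jump}
\{\mathsf t\}_\xi:=\mathsf t(0)-e^{-i\xi L}\mathsf t(L)=\eta\,\mathsf s,\qquad
\mathsf t=\begin{pmatrix}j\\Uj+R\theta\\b\end{pmatrix},\quad
\mathsf s=\begin{pmatrix}\lambda[R]\\-G_1(0)[R]\\-ik[U]-Q[R]\end{pmatrix}.
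\end{equation}

\subsection{The determinant}
System \eqref{lin} is singular at $x_s$. As for roll waves, regularity there removes one dimension.

\begin{lemma}\label{l:solv}
Let $\Re\lambda>0$ and $k\in\R$. For any smooth right-hand side, the solutions of \eqref{lin} that are smooth on $[0,L]$ form an affine space of dimension two. A particular solution, and a basis of the homogeneous solutions, can be chosen analytic in $\lambda$ with values in each $C^n[0,L]$.
\end{lemma}

The proof is in Appendix~\ref{s:app}. If $\mathsf t_1,\mathsf t_2$ correspond to such a basis, we define
\begin{equation}\label{Delta}
\Delta(\lambda,k,\xi)=\det\big(\mathsf s,\ \{\mathsf t_1\}_\xi,\ \{\mathsf t_2\}_\xi\big).
\end{equation}
This vanishes exactly when \eqref{lin} and \eqref{jump} have a nontrivial smooth solution. A change of analytic basis multiplies $\Delta$ by a nonvanishing analytic factor.

\section{High-frequency analysis}\label{s:hf}

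Throughout this section $\lambda=\mu+ik\omega$, where $\omega$ lies in a compact subset of $\mathcal W$, $\mu$ lies in a compact subset of $(0,\infty)$, and $k$ is large. All constants are uniform in these parameters. We write
\[
\Omega=\omega+V,\qquad \tO=\Lambda/(ik)=\Omega-i\mu/k .
\]

\subsection{The acoustic estimate}
Suppose that \eqref{alg} holds with $q=0$, that is,
\begin{equation}\label{theta}
\theta=-\tO b+iQj/k .
\end{equation}
Suppose also that the first equation of \eqref{lin}, and \eqref{q} with $q=0$, hold up to errors $F=(F_1,F_2)$. By \eqref{invert}, $\psi=(j,b)^T$ then solves
\begin{equation}\label{acoustic}
\psi'=\frac1d\,\mathsf M\psi+F,\qquad
\mathsf M=\begin{pmatrix}(ikU+Z)\tO&ikR(\tO^2-d)\\ ik\tilde c^2/R&(ikU-Z)\tO\end{pmatrix},\qquad
\tilde c^2=c^2+\frac{Z^2}{k^2}.
\end{equation}

\begin{proposition}\label{p:acoustic}
Every smooth solution of \eqref{acoustic} on $[0,L]$ satisfies
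\begin{align}
\Big|j(0)-\frac{iR_+\sigma}{c_+}\,b(0)\Big|&\le C\big(k^{-1}|b(0)|+\|F\|_\infty\big),\label{est0}\\
|\psi(L)|&\le C\big(k^{-1/2}|b(0)|+\|F\|_\infty\big).\label{estL}
\end{align}
\end{proposition}

\begin{proof}
The choices made below for one value of $\omega$ also work for nearby values, so uniformity follows by compactness. Write $j\bar b=J_1+iJ_2$ with $J_1,J_2$ real. Letters $\kappa$ denote positive constants.

\emph{Step 1: the sonic and supersonic region.}
Since $\omega\in\mathcal W$, the sign $\epsilon=\operatorname{sgn}\Omega(x_s)$ is nonzero, and $\Omega^2>d$ on some interval $[x_2,L]$ with $x_2<x_s$. On this interval $\mathsf M$ has eigenvalues $ik(U\tO\pm\nu)$, where
\[
\nu^2=c^2\tO^2-\tilde c^2d,\qquad \nu=\nu_0+O(k^{-1})\ \text{ in } C^1,\qquad \nu_0=\epsilon c\sqrt{\Omega^2-d}.
\]
The eigenvectors are $\big(R(\pm\nu-iZ\tO/k)/\tilde c^2,\,1\big)^T$. The matrix $P$ that they form is bounded, together with $P^{-1}$ and $P'$. The vector $\phi=P^{-1}\psi$ solves
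\[
\phi'=\frac{ik}{d}\begin{pmatrix}U\tO+\nu&0\\0&U\tO-\nu\end{pmatrix}\phi-P^{-1}P'\phi+P^{-1}F .
\]
At $x_s$ we have $U=c$ and $\nu=c\tO$. So the second diagonal coefficient is smooth, and the first equals $-\alpha/(x-x_s)$ plus a smooth function, where
\[
\alpha=\frac{2c\Lambda}{|d'|}(x_s),\qquad \Re\alpha>0 .
\]
Because $U\tO\pm\nu$ is real up to $O(k^{-1})$ in $C^1$, both smooth parts have bounded real part.

Lemma~\ref{l:volterra} therefore applies with uniform constants. With $B=|\phi_2(x_s)|+\|F\|_\infty$, it gives on $[x_2,L]$
\[
|\phi|\le CB,\qquad |\phi_1(x)|+\big||\phi_2(x)|-|\phi_2(x_s)|\big|\le C|x-x_s|B .
\]
Moreover $J_1=R\nu_0c^{-2}(|\phi_1|^2-|\phi_2|^2)+O(k^{-1}|\phi|^2)$. Fixing $x_1\in(x_2,x_s)$ close enough to $x_s$, independently of $k$, we obtain
\begin{equation}\label{outgoing}
\epsilon J_1(x_1)\le-\kappa\sup_{[x_1,L]}|\psi|^2+C\|F\|_\infty^2 .
\end{equation}
Note that $\Omega(x_1)$ has the sign $\epsilon$, since $\Omega^2>d\ge0$ on $[x_1,x_s]$.

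\emph{Step 2: the subsonic region.}
On $[0,x_1]$, $d$ is bounded below. Let $\mathsf M_0$ be the matrix $\mathsf M$ with $\tO$ replaced by $\Omega$. Then
\[
\mathsf M=\mathsf M_0+\mu\begin{pmatrix}U&2R\Omega\\0&U\end{pmatrix}+O(k^{-1}).
\]
The contribution of $\mathsf M_0$ to $d\,(j\bar b)'$ is $ik\big(R(\Omega^2-d)|b|^2-\tilde c^2|j|^2/R\big)$, which is purely imaginary. Hence, with $E=\exp\big(-2\mu\int_0^xU/d\big)$,
\begin{align*}
(EJ_1)'&=\frac{2\mu ER}{d}\,\Omega\,|b|^2+O\big(k^{-1}|\psi|^2+|F||\psi|\big),\\
-k^{-1}J_2'&=\mathcal Q+O\big(k^{-1}|\psi|^2+|F||\psi|\big),\qquad
\mathcal Q:=\frac1d\Big(\frac{c^2}{R}|j|^2+R(d-\Omega^2)|b|^2\Big).
\end{align*}
The form $\mathcal Q$ is positive definite on $\mathcal E=\{x\in[0,x_1]:\Omega^2<d\}$. This relatively open set contains $0$ and all zeros of $\Omega$ in $[0,x_1]$, but not $x_1$.

Choose a compact neighborhood $\mathcal E_0\subset\mathcal E$ of $0$ and these zeros, and a compact neighborhood $\mathcal E_1\subset\mathcal E$ of $\mathcal E_0$. Choose a smooth function $\chi$ with
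\[
\chi\Omega\ge0,\qquad \chi(0)=0,\qquad \chi=\operatorname{sgn}\Omega\ \text{ off }\mathcal E_0 .
\]
Finally, choose a smooth function $g\ge g_0>0$ that equals a large constant $g_1$ on $\mathcal E_0$ and equals the small constant $g_0$ off $\mathcal E_1$. Then $\mathcal H=\chi EJ_1-k^{-1}gJ_2$ satisfies
\[
\mathcal H'=\frac{2\mu ER}{d}\,\chi\Omega\,|b|^2+\chi'EJ_1+g\mathcal Q+O\big(k^{-1}|\psi|^2+|F||\psi|\big).
\]
The first term is nonnegative, and the first three terms together are positive definite:
\begin{itemize}
\item On $\mathcal E_0$, the form $g_1\mathcal Q$ dominates $\chi'EJ_1$ if $g_1$ is large.
\item On $\mathcal E_1\setminus\mathcal E_0$, we have $\chi'=0$ and $g\mathcal Q\ge\kappa g_0|\psi|^2$.
\item Off $\mathcal E_1$, we have $\chi'=0$ and $\chi\Omega=|\Omega|\ge\kappa$. The sum is thus at least $(\kappa-Cg_0)|b|^2+\kappa g_0|j|^2$, which is positive definite if $g_0$ is small.
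\end{itemize}
So $\mathcal H'\ge\kappa|\psi|^2-C|F|^2$ for large $k$. Now $|\mathcal H(0)|\le Ck^{-1}|\psi(0)|^2$, while $\chi(x_1)=\epsilon$. Integrating and using \eqref{outgoing}, we find
\begin{equation}\label{global}
\|\psi\|_{L^2(0,x_1)}+\sup_{[x_1,L]}|\psi|\le C\big(k^{-1/2}|\psi(0)|+\|F\|_\infty\big).
\end{equation}

\emph{Step 3: the layer behind the shock.}
Let $\ell=j-iR_+\sigma b/c_+$ and $\beta=(c_+\sigma+iU_+\omega)/d_+$, so that $\Re\beta>0$. Freezing the coefficients of \eqref{acoustic} at $x=0$ gives, on $[0,x_1]$,
\[
\ell'=k\beta\ell+O\big((1+kx)|\psi|+|F|\big).
\]
Multiply by $e^{-k\beta x}$ and integrate over $[0,x_1]$. The Cauchy--Schwarz inequality and \eqref{global} yield
\[
|\ell(0)|\le C\big(k^{-1}|\psi(0)|+k^{-1/2}\|F\|_\infty\big).
\]
Since $|\psi(0)|\le C(|\ell(0)|+|b(0)|)$, this proves \eqref{est0}. Then \eqref{estL} follows from \eqref{global}.
\end{proof}

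\subsection{A basis of regular solutions}
Consider a smooth solution of \eqref{lin} with $q(0)=b(0)=0$. By \eqref{transport}, $q\equiv0$. By \eqref{est0}, $\psi(0)=0$, so the solution vanishes by \eqref{global}, \eqref{theta} and \eqref{invert}. In view of Lemma~\ref{l:solv}, the values $q(0)$ and $b(0)$ can therefore be prescribed freely. We define an \emph{acoustic} and a \emph{vortical} solution, both analytic in $\lambda$, by
\[
q_a(0)=0,\quad b_a(0)=1;\qquad\qquad mq_v(0)=-ik,\quad b_v(0)=\frac{\tO}{\tO^2+U^2}(0).
\]
Proposition~\ref{p:acoustic} and \eqref{theta} give, with $\Sigma=iU_+\sigma/c_+$,
\begin{equation}\label{ta}
\mathsf t_a(0)=\big(R_+\Sigma/U_+,\ R_+(\Sigma-\omega),\ 1\big)^T+O(k^{-1}),\qquad \mathsf t_a(L)=O(k^{-1/2}).
\end{equation}

For the vortical solution, \eqref{transport} gives $mq_v=-ik\,e(x)$, where $e(x)=\exp(-\int_0^x\Lambda/U)$ is bounded. Substitute $(\varrho,a,b)=e\,(\hat\varrho,\hat a,\hat b)$ into the first equation of \eqref{lin}, into \eqref{q}, and into \eqref{alg}. This gives
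\begin{align*}
\hat b-\tO\hat a/U&=\frac{i}{kR}(U\hat\varrho+R\hat a)',\\
\tO\hat b+U\hat a&=1-\frac{iU}{k}(\hat b'-Q\hat\varrho),\\
\tO\hat b+U\hat a+c^2\hat\varrho/R&=1+\frac{iQ}{k}(U\hat\varrho+R\hat a).
\end{align*}
The matrix on the left is uniformly invertible on all of $[0,L]$, because $\tO^2+U^2$ stays away from zero. Two steps of iteration produce a smooth triple
\[
(\hat\varrho,\hat a,\hat b)=\frac{(0,\,U,\,\tO)}{\tO^2+U^2}+O(k^{-1})
\]
that solves these equations up to $O(k^{-2})$ in $C^1$. After changing $\hat\varrho$ by $O(k^{-2})$, the third equation holds exactly.

The difference between the vortical solution and $e\,(\hat\varrho,\hat a,\hat b)$ then satisfies \eqref{theta} and \eqref{acoustic}, with $F=O(k^{-1})$ and $b(0)=O(k^{-1})$. By Proposition~\ref{p:acoustic}, its $\mathsf t$-vector is $O(k^{-1})$ at both endpoints. Since $V_\pm=0$, we conclude that
\begin{equation}\label{tv}
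\mathsf t_v(0)=\frac{(m,\,2mU_+,\,\omega)^T}{\omega^2+U_+^2}+O(k^{-1}),\qquad
\mathsf t_v(L)=e^{-\lambda\tau-ik\vartheta}\,\frac{(m,\,2mU_-,\,\omega)^T}{\omega^2+U_-^2}+O(k^{-1}).
\end{equation}

\subsection{The instability index}
From here to the end of the section we drop the subscript $+$ from $R$, $U$, $c$ and $d$.

\begin{proof}[Proof of Proposition~\ref{p:index}]
We have $\Im D=-2cU\omega\sigma$, which vanishes only at $\omega=0$, and there $D=-drU^2\ne0$. Since $\Re D=2U^2\omega^2-N$,
\[
|T|^2-1=\frac{AN\,\big(4U^2\omega^2-(2-A)N\big)}{|D|^2}.
\]
This is positive when $0<N\le2U^2\omega^2$. Together with $\omega^2<d$, that condition is exactly \eqref{window}. The left end of \eqref{window} is less than $rU^2$ because $d<c^2+U^2$. It is less than $d$ precisely because of \eqref{majda}.

In the isothermal case, scale so that $c=1$. Then $rU^2=1$, $U=1/M$, and
\[
N=d(1-\omega^2)=\sigma^2+U^2\omega^2,\qquad D=(U\omega-i\sigma)^2,\qquad A=\frac{(1-U^2)^2}{1+U^2\omega^2}.
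\]
Hence $|T|^2=(1-A)^2+4AU^2\omega^2/N$, and both terms increase with $\omega^2$. The supremum is the limit as $\omega^2\to d$, namely
\[
\mathbf I=1+\frac{(1-U^2)^2}{1+U^2-U^4}=\frac{M^2(2M^2-1)}{M^4+M^2-1}.\qedhere
\]
\end{proof}

\subsection{Expansion of the determinant}

\begin{proposition}\label{p:expand}
In the acoustic--vortical basis, and uniformly in $\xi$,
\[
\frac{\Delta(\lambda,k,\xi)}{ik}=\Gamma(\omega)\Big(1-T(\omega)\,e^{-\lambda\tau-ik\vartheta-i\xi L}\Big)+O(k^{-1/2}),
\]
where $\Gamma$ is smooth and does not vanish.
\end{proposition}

\begin{proof}
By \eqref{jump}, $\mathsf s/(ik)=(r-1)(\omega R/r,\,0,\,U)^T+O(k^{-1})$. Insert this, \eqref{ta} and \eqref{tv} into \eqref{Delta}. Since $m=RU$,
\[
\det\begin{pmatrix}\omega R/r&R\Sigma/U&m\\0&R(\Sigma-\omega)&2mU_\pm\\U&1&\omega\end{pmatrix}=\frac{R^2}{r}\,P_\pm,
\]
where
\[
P_+=\Sigma(\omega^2+rU^2)+\omega\big((r-2)U^2-\omega^2\big),\qquad
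P_-=\Sigma\big(\omega^2+r(2r-1)U^2\big)-\omega(\omega^2+rU^2).
\]
Therefore
\[
\frac{\Delta}{ik}=\frac{(r-1)R^2}{r}\Big(\frac{P_+}{\omega^2+U^2}-e^{-\lambda\tau-ik\vartheta-i\xi L}\frac{P_-}{\omega^2+r^2U^2}\Big)+O(k^{-1/2}).
\]
Now $D=(c^2+U^2)\omega^2-drU^2-2c^2\omega\Sigma$ and $c^2\Sigma^2=-U^2(d-\omega^2)$. Comparing the coefficients of $\omega$ and $\Sigma$, one checks that
\[
d\,P_+=-(\omega+\Sigma)D,\qquad
(\omega^2+U^2)P_--(\omega^2+r^2U^2)P_+=(r-1)^2U^2(\omega^2-rU^2)(\omega+\Sigma).
\]
The first identity shows that $P_+\ne0$. The two together show that
\[
\frac{(\omega^2+U^2)P_-}{(\omega^2+r^2U^2)P_+}=1+\frac{AN}{D}=T .
\]
The claim follows, with $\Gamma=(r-1)R^2P_+/\big(r(\omega^2+U^2)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spec}]
Apply Proposition~\ref{p:expand} with $\mathcal K$ and $[\mu_0,\mu_1]$ slightly enlarged. The leading term vanishes at the points $\lambda_n=\tau^{-1}\ln|T(\omega_n)|+ik\omega_n$, where
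\[
k\tau\omega_n-\arg T(\omega_n)+k\vartheta+\xi L=2\pi n,\qquad n\in\Z .
\]
The left side has derivative $k\tau+O(1)$ in $\omega_n$, so $k\tau|\mathcal K|/2\pi+O(1)$ of the $\omega_n$ lie in $\mathcal K$.

If $\lambda\in\mathcal B_k$ is a root of $\Delta$, then $T(\omega)e^{-\lambda\tau-ik\vartheta-i\xi L}=1+O(k^{-1/2})$. Taking moduli and arguments gives $|\lambda-\lambda_n|\le Ck^{-1/2}$ for some $n$. On the disc $|\lambda-\lambda_n|\le1/\tau$ we have $\omega=\omega_n+O(k^{-1})$, and so
\[
\frac{\Delta}{ik\,\Gamma(\omega_n)}=1-e^{-(\lambda-\lambda_n)\tau}+O(k^{-1/2}).
\]
By Rouch\'e's theorem this disc contains exactly one root, counted with multiplicity, and that root lies within $O(k^{-1/2})$ of $\lambda_n$. This proves the first assertions.

For the last assertion, Proposition~\ref{p:index} and the continuity of $T$ provide an interval $\mathcal K\subset\mathcal W$ of positive length on which $|T|$ exceeds $1$ and is as close to $\mathbf I$ as we wish.
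\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:inflow}]
The outflow at $x=L$ is supersonic and requires no boundary condition. The eigenvalues are thus the roots of \eqref{Delta} with the terms $\mathsf t(L)$ deleted. By the computation above, this determinant equals $ik\big(\Gamma(\omega)+O(k^{-1})\big)\ne0$.
\end{proof}

\section{Nonlinear instability}\label{s:nonlin}

We use Grenier's method of high-order approximate solutions \cite{G}, applied on a half-line $t\le t_0$. In the variables $z=(w,h)$, the problem takes the form
\begin{equation}\label{flat}
\mathcal N(z):=\mathcal L(z)(W+w)-S(W+w,x+h)=0,\qquad \mathcal J(z)=0 .
\end{equation}
Here $\mathcal L(z)=\partial_t+(\mathcal A_1-h_t-h_y\mathcal A_2)\partial_x+\mathcal A_2\partial_y$, the $\mathcal A_i$ are the coefficient matrices of the Euler equations at $W+w$, and $S$ is the source. The Rankine--Hugoniot expression $\mathcal J$ depends on $(h_t,h_y)$ and on the traces of $w$. The linearization at $z=0$ is the problem of Section~\ref{s:frame} with $\xi=0$, for the unknown $w-hW'$.

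\subsection{Linear estimates}
Let $\|u\|^2_{H^l_\gamma}=\sum_{|\alpha|\le l}\gamma^{2(l-|\alpha|)}\|e^{-\gamma t}\partial^\alpha u\|_{L^2}^2$, taken over space and $t\in\R$. Set
\[
\|z\|_{l,\gamma}^2=\gamma\|w\|_{H^l_\gamma}^2+\|w|_{\rm shock}\|_{H^l_\gamma}^2+\|h\|_{H^{l+1}_\gamma}^2,\qquad
|F,g|_{l,\gamma}^2=\gamma^{-1}\|F\|_{H^l_\gamma}^2+\|g\|_{H^l_\gamma}^2 .
\]
Let $\|z\|_s$ be the corresponding unweighted norm. We consider the linear problem
\begin{equation}\label{linvar}
\mathcal L(z)\dot w=F,\qquad \mathcal J'(z)\dot z=g,
\end{equation}
and the estimate
\begin{equation}\label{kreiss}
\|\dot z\|_{l,\gamma}\le C\,|F,g|_{l,\gamma}.
\end{equation}

We quote Majda's linear theory \cite{Ma}, in the form given in \cite{Me} and \cite[Chapter~12]{BS}. Replace $W$ by a single uniformly stable Lax shock between constant states in $\R^2$, and let $s\ge3$. There is $\eps_0>0$ such that for each $K$ there are $C$ and $\gamma_0$ with the following property. Suppose that $z$ has compact support, $|w|+|h_t|+|h_y|\le\eps_0$, $\|z\|_s\le K$, and $\gamma\ge\gamma_0$. Then:
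\begin{enumerate}
\item[(a)] every solution of \eqref{linvar} with $\|\dot z\|_{s,\gamma}<\infty$ satisfies \eqref{kreiss} with $l=0$;
\item[(b)] if $|F,g|_{s,\gamma}<\infty$, then \eqref{linvar} has a solution satisfying \eqref{kreiss} with $l=s$.
\end{enumerate}

\begin{lemma}\label{l:loc}
For a shock train on $(\R/L\Z)\times\mathbb T$, statements {\rm(a)} and {\rm(b)} hold for all $z$ with $\|z\|_s\le\delta$ and all $\gamma\ge\gamma_0$, for some $\delta$, $\gamma_0$ and $C$.
\end{lemma}

\begin{proof}
Take a partition of unity $(\chi_i)$ in $(t,x,y)$, periodic in $t$, with small supports. Take also cutoffs $\tilde\chi_i$ equal to $1$ on $\operatorname{supp}\chi_i$. On a patch that meets the shock, the coefficients agree with those of a problem covered by the quoted result, by Lemma~\ref{l:majda}. On any other patch they agree with those of a symmetrizable hyperbolic system on the whole space, for which (a) and (b) are classical. The sonic point plays no role there.

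Commuting a cutoff with \eqref{linvar} produces terms of order zero in $\dot w$ in the interior, and of order zero in $\dot h$ on the shock. Their $|\cdot|_{l,\gamma}$ norm is at most $C\gamma^{-1}\|\dot z\|_{l,\gamma}$. Applying the local estimates to $\chi_i\dot z$ and summing the squares gives (a) for large $\gamma$.

For (b), solve the local problems with data $\chi_i(F,g)$, and call the solutions $\dot z_i$. Then $\sum_i\tilde\chi_i\dot z_i$ solves \eqref{linvar} up to an error of norm $C\gamma^{-1}|F,g|_{s,\gamma}$. A Neumann series removes this error.
\end{proof}

The full linearization of \eqref{flat} at $z=0$ differs from \eqref{linvar} by interior terms of order zero in $(w,h,h_t,h_y)$. These are absorbed in \eqref{kreiss} when $\gamma$ is large. Apply the resulting estimate, with $\gamma=\Re\lambda'$, to a normal mode of eigenvalue $\lambda'$ multiplied by a slowly varying cutoff in $t$. This shows that there are no eigenvalues of large real part.

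Hence $\Delta(\cdot,k',0)\not\equiv0$ for each $k'\in(2\pi/Y)\Z$. By Lemma~\ref{l:solv} and Cramer's rule, the linearized problem with smooth data $(F,g)$ at frequency $(\lambda',k')$ has a smooth solution $\mathcal R(\lambda',k')(F,g)$ that is meromorphic in $\Re\lambda'>0$.

\subsection{Proof of Theorem~\ref{t:nonlin}}
Let $\mu=\Re\lambda$. We expand \eqref{flat} formally in $z=z_1+z_2+\cdots$. Each $z_n$ must solve the linearized problem with data that are polynomial in $z_1,\dots,z_{n-1}$ and their derivatives. By induction, these data are finite sums of terms
\[
t^le^{\lambda't+ik'y}(F(x),g),\qquad \lambda'=n_1\lambda+n_2\bar\lambda,\quad k'=(n_1-n_2)k,\quad n_1+n_2=n .
\]
Such a term is produced by
\[
\frac{l!}{2\pi i}\oint\frac{e^{\zeta t+ik'y}}{(\zeta-\lambda')^{l+1}}\,\mathcal R(\zeta,k')(F,g)\,d\zeta,
\]
where the integral is over a small circle around $\lambda'$. This expression is $e^{\lambda't+ik'y}$ times a polynomial in $t$ with smooth coefficients, so the induction continues. Taking real parts, we see that $z_1+\dots+z_{n_0}$ solves \eqref{flat} up to a residual $(F^0,g^0)$. As $t\to-\infty$, this residual is $O(e^{(n_0+1/2)\mu t})$ together with all its derivatives.

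Let $\chi(t)$ be a cutoff equal to $1$ for $t\le t_0$ and to $0$ for $t\ge t_0+1$. Put $z^a=\chi\,(z_1+\dots+z_{n_0})$, and write, for $\dot z=(\dot w,\dot h)$,
\begin{align*}
\mathcal N(z^a+\dot z)-\mathcal N(z^a)&=\mathcal L(z^a+\dot z)\dot w+\mathcal R_1(\dot z),\\
\mathcal J(z^a+\dot z)-\mathcal J(z^a)&=\mathcal J'(z^a+\dot z)\dot z+\mathcal R_2(\dot z).
\end{align*}
The remainders are smooth functions of $(\dot w,\dot h,\dot h_t,\dot h_y)$ and contain no derivative of $\dot w$. At the origin, $\mathcal R_1$ vanishes to first order and $\mathcal R_2$ to second order. Starting from $\dot z^0=0$, we define $\dot z^{n+1}$ by
\[
\mathcal L(z^a+\chi\dot z^n)\dot w^{n+1}=-\chi F^0-\mathcal R_1(\chi\dot z^n),\qquad
\mathcal J'(z^a+\chi\dot z^n)\dot z^{n+1}=-\chi g^0-\mathcal R_2(\chi\dot z^n).
\]
We choose first $\gamma>2\mu$ large, then $n_0>\gamma/\mu$, and finally $t_0$ very negative. Below, $o(1)$ refers to $t_0\to-\infty$.

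Suppose that $\|\dot z^n\|_{s,\gamma}\le1$. Then $\|z^a\|_s+\|\chi\dot z^n\|_s=o(1)$, so Lemma~\ref{l:loc} applies. Multiplication by an $H^s$ function is bounded on $H^s_\gamma$, uniformly in $\gamma\ge1$. With the usual composition estimates, \eqref{kreiss} gives
\[
\|\dot z^{n+1}\|_{s,\gamma}\le\big(C\gamma^{-1/2}+o(1)\big)\|\dot z^n\|_{s,\gamma}+o(1)\le1,
\]
where $C$ does not depend on $\gamma$ or $n_0$.

Since $s\ge3$, the quantities $\dot w^n$, $\dot h^n$ and their first derivatives are $o(1)$ in $L^\infty(t\le t_0+1)$. Applying (a) to differences therefore gives
\[
\|\dot z^{n+1}-\dot z^n\|_{0,\gamma}\le\big(C\gamma^{-1/2}+o(1)\big)\|\dot z^n-\dot z^{n-1}\|_{0,\gamma}.
\]
So the sequence converges, locally in $C^1$ by interpolation, to a limit with $\|\dot z\|_{s,\gamma}\le1$. Then $z=z^a+\dot z$ solves \eqref{flat} for $t\le t_0$, and the Lax inequalities persist because $z$ is small. The trace theorem gives $\|\dot z(t)\|_{H^{s-1}}=O(e^{\gamma t})$, which proves the stated expansion.

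Finally, since $k\neq0$, the function $z_1(t)$ has zero mean in $y$, and its $L^2$ norm is a positive multiple of $e^{\mu t}$. Hence at some fixed time $z$ lies at a distance $\eps>0$ from all $y$-independent states, while $z(t)\to0$ in $H^{s-1}$ as $t\to-\infty$. \qed

\appendix
\section{Local solvability}\label{s:app}

\subsection{A model problem}
The following lemma is a variant of \cite[Appendix~A]{JNRYZ}. Its constants are insensitive to oscillation.

\begin{lemma}\label{l:volterra}
On a compact interval $I\ni0$, consider the system for $\phi=(\phi_1,\phi_2)\in\C\times\C^n$,
\[
\phi_1'=(\beta_1-\alpha/x)\phi_1+H_1,\qquad \phi_2'=\beta_2\phi_2+H_2,\qquad H=\mathsf C\phi+F .
\]
Assume that $\Re\alpha>0$, that $\beta_1,\beta_2$ are smooth scalar functions, and that $\mathsf C$ and $F$ are smooth. Each value $\phi_2(0)$ determines exactly one continuous solution. This solution is smooth, and it inherits analytic dependence on parameters. With $B=|\phi_2(0)|+\|F\|_\infty$,
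\[
|\phi|\le CB,\qquad |\phi_1(x)|+\big||\phi_2(x)|-|\phi_2(0)|\big|\le C|x|B,
\]
where $C$ depends only on $I$, $\|\mathsf C\|_\infty$ and $\|\Re\beta_i\|_\infty$.
\end{lemma}

\begin{proof}
Since $|x|^{-\alpha}$ is unbounded, the continuous solutions are those of the Volterra system
\[
\phi_1(x)=x\int_0^1t^\alpha e^{\int_{tx}^x\beta_1}H_1(tx)\,dt,\qquad
\phi_2(x)=e^{\int_0^x\beta_2}\phi_2(0)+\int_0^xe^{\int_y^x\beta_2}H_2(y)\,dy .
\]
The kernels are bounded in terms of the stated quantities. Picard iteration and Gronwall's inequality give existence, uniqueness, analytic dependence and the estimates.

If $\phi\in C^l$, the first formula shows that $\phi_1/x\in C^l$, and then the equations give $\phi\in C^{l+1}$. These bounds are locally uniform in parameters, so analyticity holds in each $C^l$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:solv}}
Let $X=(j,\theta,b)^T$ and $\mathsf n=(-U,R,0)$. By \eqref{invert}, $\varrho=\mathsf nX/d$ and $a=(j-U\varrho)/R$. With a right-hand side, \eqref{lin} becomes
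\[
X'=\frac{\mathsf nX}{d}\,\mathsf h+\mathsf C_0X+F,\qquad
\mathsf h=\Big(-\Lambda,\ \frac{\Lambda U}{R},\ \frac{ZU-ikc^2}{m}\Big)^T,
\]
where $\mathsf C_0$ is smooth. Since $\mathsf n\mathsf h=2U\Lambda\ne0$, we may write $X=\phi_1\mathsf h/(2U\Lambda)+X^\flat$, with $\phi_1=\mathsf nX$ and $X^\flat\in\ker\mathsf n$. Let $\phi_2\in\C^2$ be the coordinates of $X^\flat$ in the basis $(R,U,0)^T$, $(0,0,1)^T$.

In these variables the only singular term is $2U\Lambda\phi_1/d$, in the equation for $\phi_1$. So Lemma~\ref{l:volterra} applies at $x_s$, with $\alpha=(2U\Lambda/|d'|)(x_s)$. It gives a family of smooth solutions parametrized by $\phi_2(x_s)\in\C^2$. Each has $\phi_1(x_s)=0$, so $\varrho=\phi_1/d$ and $a$ are smooth as well. \qed

\end{document}
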